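\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\def\eps{\varepsilon}
\def\mv{{\bm v}}
\def\dRM{{\mathrm d}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\def\sA{{\mathsf A}}
\def\sM{{\mathsf M}}
\newcommand{\br}[1]{\Big\langle\!\!\Big\langle #1 \Big\rangle\!\!\Big\rangle}

\begin{document}

\title{Compressible turbulence near $d=4$ at two loops:\\
The local scaling regime and the shift of the crossover line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry the renormalization group analysis of the local scaling regime of a randomly stirred
compressible fluid to second order in $\eps=4-d$. The two-loop calculation is done in closed form.
The critical dimension of frequency is $2-\eps/2-(79-204\ln\frac43)\eps^2/1008$, so the one-loop
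value $d/2$ is not exact. The crossover to the non-local regime occurs at the forcing exponent
$y=3\eps/2+0.0605\,\eps^2$, for any positive ratio of longitudinal to transverse forcing.
We also obtain the dimensions of the density field and of the speed of sound to second order, and
correct a sign in their first-order terms.
\end{abstract}

\section{Introduction}

The renormalization group (RG) theory of turbulence is much less developed for compressible fluids
than for incompressible ones. A renormalizable compressible model was constructed in~\cite{ANU97}
and revisited in~\cite{AK14}. Antonov, Gulitskiy, Kostenko and Lu\v{c}ivjansk\'y~\cite{AGKL16,AGKL17}
noticed that it has an extra divergence at $d=4$. They expanded in $\eps=4-d$ and in the exponent $y$
of the random force, and found at one loop a new, local fixed point, which gives way to the
non-local one at $y=3\eps/2$. The only two-loop study known to us is~\cite{HGLMS}. It gives
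numerical coordinates of the non-local point at fixed $d=3$, where the local point is not visible,
and leaves the anomalous dimensions of the fields open.

Related two-loop calculations exist for the incompressible fluid near $d=2$~\cite{AHKV05}, in the
double expansion of~\cite{HN96}, and for potential Burgers flow~\cite{FT94}. In an incompressible
fluid a spatially white force is not renormalized, and the exponents follow from Galilean
invariance~\cite{FNS}. In the compressible model this force is renormalized, so the exponents have to be
calculated order by order.

Here we calculate the second order analytically. We obtain the local fixed point, the critical
dimensions of all fields and of the speed of sound, and the crossover line. The
mechanism that locates this line is known from systems with competing short- and long-range
interactions or noises~\cite{Sak,HN89,JTF}. The new element is its evaluation in this model beyond one loop.

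\section{Description of the model}

The velocity $\mv$ and the field $\phi=c_0^2\ln(\rho/\bar\rho)$, where $\rho$ is the density and $c_0$
the speed of sound, satisfy~\cite{ANU97,AGKL17}
\begin{subequations}\label{model}
\begin{align}
\nabla_t\mv&=\nu_0[\nabla^2\mv-\nabla(\nabla\cdot\mv)]+u_0\nu_0\nabla(\nabla\cdot\mv)-\nabla\phi+{\bm f},\\
\nabla_t\phi&=v_0\nu_0\nabla^2\phi-c_0^2\,\nabla\cdot\mv ,
\end{align}
\end{subequations}
with $\nabla_t=\partial_t+\mv\cdot\nabla$. The numbers $u_0$ and $v_0$ give the longitudinal viscosity
and the diffusivity in units of $\nu_0$. The force is Gaussian and white in time, with the kernel
\begin{equation}
D(k)=g_{10}\nu_0^3k^{4-d-y}\{P^\perp(k)+\alpha P^\parallel(k)\}+g_{20}\nu_0^3\,{\bf 1}.
\end{equation}
Here $P^\perp$ and $P^\parallel$ project across and along the wave vector. The first term is the
non-local force and the second is the local one.

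\section{Field theoretic formulation of the model}

We use the following result of~\cite{AGKL16,AGKL17}. Near $d=4$ all ultraviolet (UV) divergences are
removed by six constants in the action
\begin{align}
{\cal S}_R={}&\tfrac12 v'\big[g_1\mu^y\nu^3k^{4-d-y}(P^\perp+\alpha P^\parallel)+Z_6g_2\mu^\eps\nu^3\big]v'
+\phi'\big[-\nabla_t\phi+Z_3v\nu\nabla^2\phi-Z_5c^2\nabla\cdot\mv\big]\nonumber\\
&+v'\cdot\big[-\nabla_t\mv+\nu(Z_1P^\perp+uZ_2P^\parallel)\nabla^2\mv-Z_4\nabla\phi\big].
\end{align}
The vertices are not renormalized, and in the minimal subtraction (MS) scheme the $Z_i$ do not
depend on $c$. We absorb into $g_1$ and $g_2$ the area of the unit sphere divided by $(2\pi)^d$.

Let $\gamma_i=\mu\partial_\mu\ln Z_i$ at fixed bare parameters. The non-local term has no counterterm, so
\begin{equation}
\beta_{g_1}=g_1(-y+3\gamma_1)\label{beta1}
\end{equation}
to all orders. The local regime lies in the invariant subspace $g_1=0$, where $y$ and $\alpha$ drop
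out. There we write $g=g_2$, and
\begin{equation}
\beta_g=g(-\eps+3\gamma_1-\gamma_6),\qquad \beta_u=u(\gamma_1-\gamma_2),\qquad
\beta_v=v(\gamma_1-\gamma_3).\label{betas}
\end{equation}
At one loop the local fixed point is $g^*=8\eps/3$, $u^*=v^*=1$. For the next order we therefore need
the one-loop terms for general $u$ and $v$, but the two-loop terms only at $u=v=1$. At that point
the velocity propagators contain no projectors, which makes an analytic calculation possible.

\section{Diagrammatic technique}

We set $g_1=0$, $\nu=\mu=1$ and $h=g/2$. Except in Sec.~\ref{secZ5} we also set $c=0$, and except in
Sec.~\ref{secone} we set $u=v=1$. The symbol $\int_k$ means $\int k^{d-1}\dRM k$ together with the average over
directions. The velocity fluctuation is $w$, and $N=-(w\cdot\nabla)w$.

\subsection{Equal-time cumulants}

Since the force is white in time, the stationary equal-time cumulants obey a hierarchy of equations. A
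cumulant multiplied by the sum of its squared momenta equals the sum of the terms in which one
leg is replaced by the non-viscous, non-random part of its equation of motion. The pair cumulant has
the additional source $2h\,{\bf 1}$. Iteration gives the Feynman diagrams with the time
integrals already done. This is the standard Fokker--Planck, or time-ordered, form of perturbation
theory~\cite{Edwards,Vasiliev}.

For three momenta with $k_1+k_2+k_3=0$, and $(i,j,n)$ a permutation of $(1,2,3)$, put
\begin{equation}
x_n=k_n^2,\quad S=x_1+x_2+x_3,\quad X=x_1x_2x_3,\quad s_n=k_i\cdot k_j=x_n-\tfrac12S,\quad G=x_ix_j-s_n^2 .
\end{equation}
We often use the identities $s_i+s_j=-x_n$ and $s_is_j=G+x_ns_n$.

The lowest pair cumulant is $C=h\,{\bf 1}/k^2$. The lowest triple cumulant
$\langle w_a(k_1)w_j(k_2)w_l(k_3)\rangle$ is $h^2\sum_nT_n/S$, where $T_n=ix_nt^{(n)}/X$ and
\begin{equation}
t^{(1)}_{ajl}=k_{3j}\delta_{al}+k_{2l}\delta_{aj},\quad
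t^{(2)}_{ajl}=k_{3a}\delta_{jl}+k_{1l}\delta_{aj},\quad
t^{(3)}_{ajl}=k_{2a}\delta_{jl}+k_{1j}\delta_{al}.
\end{equation}
In $T_n$ the leg $n$ has been replaced by $N$, and the other two legs carry pair cumulants.

Contracting with $-ik_{3j}$ and using the symmetry $2\leftrightarrow3$ gives
$\langle w(k_1)\otimes N(-k_1)\rangle=h^2\int_{k_2}f$, where $f=(x_1k_3\otimes k_2-x_3s_3{\bf 1})/(SX)$.
After averaging around $k_1$, the eigenvalues of $f$ are
\begin{equation}
f_\perp=-\frac{x_3s_3+G/(d-1)}{SX},\qquad f_\parallel=\frac{(s_2-x_3)s_3}{SX}.
\end{equation}
Put $F_{\perp,\parallel}=\int_{k_2}f_{\perp,\parallel}$. The second-order pair cumulant is then
$h^2(F_\perp P^\perp+F_\parallel P^\parallel)/k^2$. The part of $\int_{k_2}f$ that comes from $T_2+T_3$ is the
self-energy insertion $-\sigma{\bf 1}$, with $\sigma=-\int_{k_2}s_2/(x_1x_2S)$.

\subsection{Linear responses}

The constants are found from the response of the mean force
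$e\cdot\langle N\rangle=-i\int_q q'_ae_b\,\delta C_{ab}(q,q')$ to three perturbations. Here $e$ and $U$ are constant vectors,
and $\Omega(k)=U\otimes k-k\otimes U$. In each case we write the lowest-order change of the pair cumulant as
$\delta C=\sM\,C(k)$.

(i) A mean flow $U\exp(ip\cdot r)$ changes the momentum of a leg from $k$ to $K=k+p$ and acts on it
with a matrix $\sA$. We have
\begin{equation}
\sA=-i[(U\cdot k)+U\otimes p],\qquad
\sM=\frac{\sA+i[(U\cdot K)-p\otimes U]\,k^2/K^2}{K^2+k^2}.
\end{equation}
The response is $-e\cdot\Sigma\cdot U$, and $p^2(Z_1P^\perp+uZ_2P^\parallel)+\Sigma$ must be finite.
At $u=v=1$ the field $\phi$ responds like an extra velocity component orthogonal to all momenta.
Its self-energy $\Sigma_\phi$, which fixes $Z_3$, therefore consists of those terms that contain the
factor $e\cdot U$ before angular averaging.

(ii) The loop part of $\Gamma_{v'v'}$ at zero momentum and frequency is $2\cN\,{\bf 1}$, where
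\[
(e\cdot U)\,\cN=\int_0^\infty\dRM t\int\dRM^dr\,\langle e\cdot N(t,r)\;U\cdot N(0,0)\rangle_{\text{1-ir}} .
\]
Time-integrated correlations with the earlier $N$ obey the linearized hierarchy, with the equal-time
correlations as sources. Contracting one field of that $N$ with a leg gives $\sA=ih\Omega/k^2$.
The source of the pair cumulant is $iC\Omega C$ plus a four-point cumulant, so $\sM=ih\Omega/(2k^4)$.
The sum $hZ_6+\cN$ must be finite.

(iii) A mean gradient $\nabla\langle\phi\rangle=U$ adds $-U\cdot w$ to the equation for the fluctuation of
$\phi$. It induces $\langle\phi w\rangle=-hU/(2k^4)$, and the force $-\nabla\phi$ then gives $\sM=-i\Omega/(4k^4)$.
The response is $-(e\cdot U)\Pi$, and $Z_4+\Pi$ must be finite.

\subsection{One-loop functions}\label{secone}

For general $u$ and $v$ each leg is split into its two polarizations, with $u_\perp=1$ and $u_\parallel=u$. Then
\begin{gather}
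e\cdot\Sigma\cdot U=h\int_k\sum_{\lambda,\tau=\perp,\parallel}
\frac{(e_aK_b-k_ae_b)\,[P^\lambda(K)\,i\sA\,P^\tau(k)]_{ab}}{u_\tau(u_\lambda K^2+u_\tau k^2)},\qquad
\Sigma_\phi=h\int_k\sum_\tau\frac{p\cdot P^\tau(k)\cdot K}{u_\tau(vK^2+u_\tau k^2)},\nonumber\\
\cN=\frac{(d-1)h^2}{d\,u(1+u)}\int_k\frac1{k^4},\qquad
\Pi=\frac{(d-1)h}{d(1+u)(1+v)}\int_k\frac1{k^4}.
\end{gather}
Expanding to order $p^2$ and taking the poles gives $\gamma_5=0$ and
\begin{gather}
\gamma_1=g\Big[\frac{3u^2+8u+7}{24(1+u)^2}+\frac{u-1}{8u(1+u)^2}\Big],\qquad
\gamma_2=g\,\frac{3u^2+8u+1}{16u(1+u)^2},\qquad \gamma_6=\frac{3g}{8u(1+u)},\nonumber\\
\gamma_3=g\Big[\frac{3}{8v(1+v)}+\frac{u-v}{8uv(u+v)^2}\Big],\qquad
\gamma_4=\frac{3g}{8(1+u)(1+v)}.\label{oneloop}
\end{gather}
These functions reproduce the local fixed point of~\cite{AGKL16} and its four eigenvalues.

The sign of $\gamma_4$, which does not enter the $\beta$ functions, is opposite to the one implied by
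Eq.~(2.25) of~\cite{AK14}. It can be checked directly from~\eqref{model}. The gradient $U$ induces the spectrum
$\langle\phi\,w_\perp\rangle=-hP^\perp U/[(1+v)k^4]$. The force $-\nabla\phi$ feeds $\nabla\cdot w$ at the rate $+k^2\phi$, so
$(1+u)\langle w_\perp\nabla\cdot w\rangle=\langle\phi\,w_\perp\rangle$. Finally
$\langle N\rangle=\langle w\,\nabla\cdot w\rangle$, and the purely longitudinal part of this average is a total derivative.
The fluctuation force is thus directed along $-U$, like the bare one. Hence $\Pi>0$ and $\gamma_4>0$.

\subsection{Two-loop integrals}

We write the two-loop simple pole of $Z_i$ as $-J_ih^2/(64\eps)$ and put $\ell=\ln(4/3)$.
Two kinds of integral contribute to the numbers $J_i$.

The first kind has no subdivergence, and its integrand $\Phi(x_1,x_2,x_3)$ is homogeneous of degree $-4$. In
four dimensions the measure of $\int_{k_1}\int_{k_2}$ is $\sqrt G\,\dRM x_1\dRM x_2\dRM x_3/(4\pi)$. The overall scale gives
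$\int_1^\infty S^{-1-\eps}\dRM S=1/\eps$. The contribution is therefore
\begin{equation}
J=2\br{\Phi},\qquad \br{\Phi}\equiv\frac8\pi\int_{G>0}\dRM x_1\dRM x_2\,\sqrt G\;\Phi\big|_{S=1}.\label{rule1}
\end{equation}
At $S=1$ and $x_1=x$ we have $4G=x(2-3x)-(x_2-x_3)^2$. With $\chi=\min(x,2-3x)$, integration over $x_2-x_3$ gives
\[
\br{\psi(x_1)}=\int_0^{2/3}\!x(2-3x)\psi\,\dRM x,\quad
\br{\frac{\psi(x_1)}{x_2}}=4\int_0^{2/3}\!\chi\psi\,\dRM x,\quad
\br{\frac{\psi(x_1)}{x_2^2}}=8\int_0^{2/3}\!\frac{\chi\psi\,\dRM x}{|1-2x|}.
\]
The last formula is used after subtracting $\psi(1/2)$ from $\psi$. To treat monomials separately we
impose $x_n>\delta$, drop inverse powers of $\delta$, and put $\Lambda=\ln(2/3\delta)$. All dependence on $\delta$ cancels in
convergent sums. The values of $\langle\!\langle x_1^{-m}x_2^{-n}\rangle\!\rangle$ are
\begin{equation}
\begin{array}{c|ccc}
 & m=1 & m=2 & m=3\\ \hline
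n=0 & 2/3 & 2\Lambda-2 & -3\Lambda-3\\
n=1 & 8\ell & 4\Lambda+4-16\ell & -7\\
n=2 & 4\Lambda+4-16\ell & 16\Lambda-16\ell & 32\Lambda-18-32\ell
\end{array}
\end{equation}
Every integral below reduces to these by permutation symmetry and $x_1+x_2+x_3=1$. In particular,
\begin{gather}
\br{\frac1X}=24\ell,\quad \br{\frac GX}=2-6\ell,\quad \br{\frac G{x_1X}}=18\ell-4,\quad
\br{\frac G{x_1^2X}}=3\Lambda+\frac{13}2-30\ell,\nonumber\\
\br{\frac G{x_1^2x_2}}=12\ell-3,\quad \br{\frac G{x_1^2x_2^2}}=12-36\ell,\quad \br{\frac G{x_1x_2X}}=4,\quad
\br{\frac{s_2}{x_1^2x_2}}=8\ell-4,\nonumber\\
\br{\frac{s_3}{x_1^2x_2}}=4-16\ell,\quad \br{\frac{s_3}{x_1^2x_2^2}}=24\ell-8,\quad
\br{\frac{(x_3-x_1)G}{x_1x_2^2X}}=54\ell-14 .
\end{gather}

The second kind is a subloop $k^{-\eps}(a/\eps+a')$ inserted into a one-loop integral
$(b+b'\eps)\int_kk^{-4}$. Together with its counterterm diagram it has the poles
\begin{equation}
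(b+b'\eps)\int_1^\infty\frac{\dRM k}{k^{1+\eps}}\Big[k^{-\eps}\Big(\frac a\eps+a'\Big)-\frac a\eps\Big]
\simeq-\frac{ab}{2\eps^2}+\frac{J}{64\eps},\qquad J=32(a'b-ab').\label{rule2}
\end{equation}
The subloops follow from the same table. Let $\Phi$ have degree $-2$ and decay as $k_2^{-4}$, with
angular mean $\bar a(d)k_2^{-4}$. The cutoff $x_1/S>\delta$ corresponds to $\Lambda=\ell+\ln(k_{2,\max}^2/k_1^2)$, so
\[
k_1^{\eps}\int_{k_2}\Phi=\frac{\bar a(d)}\eps+\frac1{16}\br{\frac{\Phi}{x_1^2}}_{\Lambda=\ell}+O(\eps).
\]
We first symmetrize the integrand of $\sigma$ in $2\leftrightarrow3$, which removes its linear divergence. At $k_1=1$,
\begin{align}
\sigma=\int_{k_2}\frac{\frac34x_1S-x_1^2-G}{SX}&=\frac3{8\eps}+\frac{3\ell}{16}, &\bar a&=\frac{d+2}{4d},\nonumber\\
F_\perp+\sigma=\int_{k_2}\frac{x_1x_3-G/(d-1)}{SX}&=\frac3{8\eps}+\frac1{12}-\frac{3\ell}{16}, &\bar a&=\frac{d-1}{2d},\nonumber\\
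F_\parallel+\sigma=\int_{k_2}\frac{x_1x_3+s_2s_3}{SX}&=\frac3{8\eps}+\frac38-\frac{15\ell}{16}, &\bar a&=\frac{d-1}{2d},\nonumber\\
\varpi\equiv\int_{k_2}\frac{G+x_1s_2}{x_1x_2S^2}&=\frac3{16\eps}+\frac1{16}-\frac{29\ell}{32}, &\bar a&=\frac{d-1}{4d}.
\end{align}
Thus $F_\perp=\frac1{12}-\frac38\ell$ and $F_\parallel=\frac38-\frac98\ell$ are finite. This agrees with the one-loop
equality $Z_6=Z_1=Z_2$ at $u=1$.

\section{UV renormalization in the two-loop approximation}

Suppose a perturbation adds a source $R$ to the equation for the triple cumulant with momenta
$q_1+q_2+q_3=p$. Two steps of the hierarchy change the mean force by
\begin{equation}
-\int_{q_1}\int_{q_2}\frac{(q'_ae_b+e_aq_{1b})\,q_{3j}R_{ajb}}{(q_1^2+q'^2)(q_1^2+q_2^2+q_3^2)},\qquad q'=p-q_1 .\label{close}
\end{equation}
In cases (i) and (ii) the two-loop terms fall into four groups:
\begin{itemize}
\item[(a)] the one-loop expression with the second-order pair cumulant;
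\item[(b)] $\sA$ acting on leg 1 of $\sum T_n/S$;
\item[(c)] $\sM$ acting on leg 1 of $T_2+T_3$, which inserts $\sigma$;
\item[(d)] $\sA$ or $\sM$ acting on leg 2 or 3.
\end{itemize}
In group (d) we always label the perturbed leg as 2. The source is then $R=\sA\sum T_n/S+\sM(T_1+T_3)$,
and the numerator of~\eqref{close} becomes $V_{ajl}R_{ajl}$, with
\begin{equation}
V_{ajl}=(k'_ae_b+e_ak_{1b})(k_{3j}\delta_{bl}+K_l\delta_{bj}),\qquad k'=p-k_1,\quad K=k_2+p .
\end{equation}
Overall powers of $h$ are omitted in the next three subsections.

\subsection{The constants $Z_1$, $Z_2$ and $Z_3$}

In groups (a)--(c) all terms without the factor $e\cdot U$ cancel. With $K_1=k_1+p$ and $E=K_1^2+x_1$,
their sum is, up to $O(p^3)$,
\[
\int_{k_1}\int_{k_2}\frac{p\cdot f\cdot K_1}{E}\Big(\frac1{x_1}+\frac1{K_1^2+x_2+x_3}\Big)
+\int_{k_1}\frac{x_1\sigma}{E^2}\Big(\frac{p\cdot k_1}{K_1^2}-\frac{p\cdot K_1}{x_1}\Big).
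\]
The coefficient of $p^2$ is
\[
\frac38\int_k\frac{F_\perp}{k^4}+\int_{k_1}\int_{k_2}\frac1{2x_1S}\Big(\frac34f_\perp-\frac{x_1}{2S}f_\parallel\Big)
-\frac{d+2}{4d}\int_k\frac{\sigma}{k^4},
\]
where we have set $d=4$ in the terms without subdivergences. Rules~\eqref{rule1} and~\eqref{rule2} give
\begin{equation}
J_a=1-\tfrac92\ell,\qquad J_b=\tfrac{21}2\ell-3,\qquad J_c=\tfrac38-\tfrac94\ell,\label{Jabc}
\end{equation}
and the double pole $9/(128\eps^2)$.

Group (d) contributes to $e\cdot\Sigma\cdot U$ the integral
\begin{equation}
\int_{k_1}\int_{k_2}\frac{1}{X(x_1+k'^2)(x_1+K^2+x_3)}
\Big\{\frac1S\sum_{n=1}^3x_n\cA_n+\sum_{n=1,3}x_n\frac{\cA_n-x_2\cB_n/K^2}{K^2+x_2}\Big\},\label{groupd}
\end{equation}
where
\[
\cA_n=V_{ajl}[(U\cdot k_2)\delta_{jm}+U_jp_m]\,t^{(n)}_{aml},\qquad
\cB_n=V_{ajl}[(U\cdot K)\delta_{jm}-p_jU_m]\,t^{(n)}_{aml}.
\]
We take $U=e$ to be a unit vector and mark the explicit factor $e\cdot U$ by $\theta$. Put
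$e_n=e\cdot k_n$, $p_n=p\cdot k_n$, $\zeta=e\cdot p$ and $\tau_{ij}=2p^2e_ie_j-\zeta(e_ip_j+e_jp_i)$.
The contractions vanish at $p=0$. Their parts of first and second order in $p$, denoted by one and two
primes, are
\begin{align}
\cA_1'=\cB_1'&=-\theta(s_3p_3+x_2p_1)+\zeta[(s_3-x_2)e_3-s_1e_2]+e_2e_3(2p_2-p_1),\nonumber\\
\cA_2'&=-\theta(s_2p_2+s_3p_1)+\zeta[(x_1-s_3)e_3+s_2e_1]+e_1e_3(p_2-2p_1),\nonumber\\
\cA_3'=\cB_3'&=\theta s_3p_3+\zeta s_3(e_1-e_2)+e_1e_2(p_2-p_1),\nonumber\\
\cA_1''&=\theta[p_3(p_2-p_1)-p_1p_2+x_2p^2]+\tau_{23},\nonumber\\
\cA_2''&=\theta[p_2p_3-p_1^2+(s_3-s_2)p^2]+\tau_{13},\nonumber\\
\cA_3''&=\theta[p_2^2+p_1(p_2-p_1)-s_3p^2]+\tau_{12},\nonumber\\
\cB_1''&=-\theta p_1p_2+p^2e_2e_3-\zeta^2s_1,\qquad
\cB_3''=-\theta p_2p_3+p^2e_1e_2-\zeta^2s_3 .\label{contr}
\end{align}
The first-order part of~\eqref{groupd} is odd in the loop momenta and drops out. Expanding the
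denominators and setting $p^2=1$, we find
\begin{equation}
J_d=\br{\frac1{x_1X}\Big(R_1+\frac{R_2}{x_1}-2R_3+\frac12\frac{R_4}{x_2}+\frac{R_5}{x_2^2}\Big)}
\equiv I_1+I_2-2I_3+\tfrac12I_4+I_5 .
\end{equation}
Here $R_1,\dots,R_5$ are the angular averages of
\[
\sum_nx_n\cA_n'',\qquad p_1\sum_nx_n\cA_n',\qquad p_2\sum_nx_n\cA_n',\qquad
\sum_{n=1,3}x_n(\cA_n''-\cB_n''),\qquad p_2\sum_{n=1,3}x_n\cA_n' .
\]
In four dimensions $p_ip_j$ and $e_ie_j$ average to $k_i\cdot k_j/4$. The product $e_ie_jp_mp_n$ averages to
$(5\xi-\xi')/72$ for $e\perp p$ and to $(\xi+\xi')/24$ for $e\parallel p$, where
\[
\xi=(k_i\cdot k_j)(k_m\cdot k_n),\qquad \xi'=(k_i\cdot k_m)(k_j\cdot k_n)+(k_i\cdot k_n)(k_j\cdot k_m).
\]
We introduce the polynomials
\begin{align*}
Y&=s_3(x_1s_3+x_3s_1)=(x_3-x_1)G+x_2(x_1^2+x_3s_2),\\
\tilde Y&=4(x_3-x_1)G+3x_2(3x_1s_1+x_3s_3).
\end{align*}
The averages at $S=1$ are listed below. The entries marked $\dagger$ have been symmetrized in
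$2\leftrightarrow3$, which leaves their integrals unchanged.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & 4\times(\text{terms with }\theta) & \text{other terms, }e\perp p & \text{other terms, }e\parallel p\\ \hline
R_1 & 12G+9x_1s_1\ \ (\dagger) & -G & 0\\
R_2 & s_2(3x_1x_2-2G) & G(4x_1+x_2-x_3)/18 & Gs_3/3\\
R_3 & (2-3x_1)G+\frac32x_1(1-x_1)s_1\ \ (\dagger) & -G(x_1+4x_2-x_3)/18 & -Gs_3/3\\
R_4 & x_1(x_1+3x_2-x_3)-4x_3s_3 & (x_1s_1+x_3s_3)/4 & 3(x_1s_1+x_3s_3)/4\\
R_5 & Y & \tilde Y/72 & -\tilde Y/24
\end{array}
\]
Near $x_n=0$ the measure behaves as $x_n\dRM x_n$ and $G=O(x_n)$, while $s_i$, $s_j$ and $x_i-x_j$ are
$O(\sqrt{x_n})$. Hence all fifteen integrals converge absolutely, in agreement with the absence of vertex
counterterms. Their values are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 & 4\times(\text{terms with }\theta) & \text{other terms, }e\perp p & \text{other terms, }e\parallel p\\ \hline
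I_1 & 180\ell-48 & 4-18\ell & 0\\
I_2 & 8-30\ell & 4\ell-\frac89 & \frac23-3\ell\\
I_3 & 42\ell-12 & \frac7{18}-\frac53\ell & \frac13-\ell\\
I_4 & 32-24\ell & 3\ell-2 & 9\ell-6\\
I_5 & 30\ell-6 & \frac52\ell-\frac{10}9 & \frac{10}3-\frac{15}2\ell\\ \hline
J_d & 84\ell-6 & \frac29-\frac{20}3\ell & \frac13-4\ell
\end{array}
\]
The terms with $\theta$ and the contributions~\eqref{Jabc} add up to $J_3$. The other two columns give
$J_1-J_3$ and $J_2-J_3$. Thus
\begin{equation}
J_1=\frac{217}{12}\ell-\frac{209}{72},\qquad J_2=\frac{83}4\ell-\frac{67}{24},\qquad
J_3=\frac{99}4\ell-\frac{25}8 .\label{J123}
\end{equation}

\subsection{The constant $Z_6$}

Groups (a)--(c) contribute to $\cN$
\[
\frac38\int_k\frac{F_\perp+F_\parallel}{k^4}+\frac38\int_{k_1}\int_{k_2}\frac{f_\perp+f_\parallel}{x_1S}
-\frac{d-1}{2d}\int_k\frac\sigma{k^4}.
\]
This gives $J_a=\frac{11}2-18\ell$, $J_b=30\ell-8$, $J_c=-\frac38-\frac94\ell$, and the double pole $9/(128\eps^2)$.

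There is also the four-point source, with legs $\pm k$ and $\pm q$. It comes with the denominator
$2k^2(2k^2+2q^2)$ and a numerator that is symmetric in $k\leftrightarrow q$ after averaging over $e=U$.
Symmetrization replaces the denominator by $2\,(2k^2)(2q^2)$, and the factor $2$ cancels against the
choice of the pair in which a leg is replaced by $N$. Terms with a line of zero momentum are reducible and
are omitted. The rest amounts to adding $\sM\sum T_n$ to the source $R$ of group (d).

At $p=0$ the averages of $V_{ajl}\Omega_{jm}(k_2)t^{(n)}_{aml}$ over $e=U$ are
\begin{equation}
\tfrac32s_3^2,\qquad \tfrac32(s_1s_2-s_3^2),\qquad \tfrac32s_1s_3\qquad\text{for } n=1,2,3.\label{omega}
\end{equation}
Their weights in $R$ are proportional to $1/S+1/x_2$ for $n=1,3$ and to $1/S+1/(2x_2)$ for $n=2$. Therefore
\[
J_d=\frac32\br{\frac{Y+x_2(s_1s_2-s_3^2)}{x_1x_2X}+\frac{Y}{x_1x_2^2X}+\frac{s_1s_2-s_3^2}{2x_1x_2X}}
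=\frac32\big[(8-26\ell)+(30\ell-6)+0\big].
\]
The sum of the four groups is
\begin{equation}
J_6=\frac{63}4\ell+\frac18 .\label{J6}
\end{equation}

\subsection{The constant $Z_4$}

In case (iii) we also need the triple cumulant with one leg $\phi$. Its sources are the triple velocity
cumulant contracted with $-U$, and the terms $T_n$ with one pair cumulant replaced by $\langle\phi w\rangle$.
With $\eta_n=1/S+1/(2x_n)$ they give
\begin{align}
\langle w_a(k_1)w_b(k_2)\phi(k_3)\rangle=-\frac{i}{SX}\big\{&\eta_3\delta_{ab}\,U\cdot(x_2k_1+x_1k_2)
+(x_3\eta_2k_2+x_2\eta_3k_3)_aU_b\nonumber\\
&+U_a(x_3\eta_1k_1+x_1\eta_3k_3)_b\big\}.\label{wwphi}
\end{align}
Contracting two legs with a vertex gives $\langle\phi N\rangle$ and $-\langle w\,(w\cdot\nabla)\phi\rangle$. If the free leg is
labelled 1, the transverse parts of their integrands are $-\rho_1U/(SX)$ and $-\rho_2U/(SX)$, where
\[
\rho_1=x_3(\eta_1s_2+x_1\eta_3)-\frac{\eta_2G}3,\qquad
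\rho_2=x_3(\eta_1s_2+x_1\eta_3)+\frac{G}{3x_1}[(x_2-x_1)\eta_3-x_3\eta_2].
\]
The mean force then has three kinds of contribution.

First, it contains $\frac12\int_kP^\perp\langle\phi w\rangle$. The second-order transverse part of $\langle\phi w\rangle$ is
$-U[F_\perp/x_1+\int_{k_2}(\rho_1+\rho_2)/(SX)]/(2x_1)$.

Second, $\sM$ acts in~\eqref{close}. On leg 1 it inserts $-\sigma$. On leg 2 it produces $Y$, by~\eqref{omega}.

Third, the force $-\nabla\phi$ turns the cumulant~\eqref{wwphi} into a source in~\eqref{close}. On leg 1 this
repeats the $\rho_1$ term with the relative weight $2x_1/S$. On the other legs it leads to the contraction
of the braces in~\eqref{wwphi} with $(e_ak_{1m}-k_{1a}e_m)(k_{3m}k_{3b}+s_1\delta_{mb})$. The average of that
contraction is $-\rho_3(d-1)/d$, where
\[
\rho_3=\eta_1x_3(G+x_1s_2)+\eta_2x_3(\tfrac23G+x_2s_2)+\eta_3s_2(x_1s_2+x_2s_1).
\]
In $\rho_{1,2,3}$ we have set $d=4$ only in terms without subdivergences. Altogether the two-loop part of $\Pi$ is
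\begin{equation}
\frac{d-1}{4d}\bigg\{\int_k\frac{F_\perp-\sigma}{k^4}+\int_{k_1}\int_{k_2}\frac1{x_1XS}
\Big[\Big(1+\frac{2x_1}S\Big)\rho_1+\rho_2+\frac Y{x_2^2}+\frac{2\rho_3}S\Big]\bigg\}.
\end{equation}
The subdivergences of the double integral come from the part $1/(2x_1)$ of $\eta_1$. It gives $-\sigma$ in $\rho_1+\rho_2$ and
$\varpi$ in $\rho_3$. The complete insertion is $F_\perp-2\sigma+\varpi$, with $a=-\frac9{16}$ and
$a'=\frac7{48}-\frac{53}{32}\ell$. By~\eqref{rule2} it contributes $\frac{19}{32}-\frac{159}{16}\ell$ to $J_4$, and the double pole
$27/(512\eps^2)$.

What remains of the four terms in square brackets converges. After division by $x_1X$, their integrals
$\langle\!\langle\cdots\rangle\!\rangle$ are
\[
28\ell-\tfrac{14}3,\qquad 22\ell-\tfrac{10}3,\qquad 30\ell-6,\qquad 14\ell-\tfrac83 ,
\]
and they enter $J_4$ with the factor $3/8$. Hence
\begin{equation}
J_4=\frac{405}{16}\ell-\frac{181}{32}.\label{J4}
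\end{equation}

\subsection{The constant $Z_5$}\label{secZ5}

To first order in $c^2$ the field $\phi$ is passive. We impose a uniform expansion $\langle\mv\rangle=H{\bm r}$ and work to first
order in $H$. Then
\[
\partial_t\langle\phi\rangle=-Z_5c^2Hd+\int_k\Xi(k),
\]
where $\Xi$ is the spectrum of $\langle\phi\,\nabla\cdot w\rangle$. The right-hand side must be finite.

Advection and stretching by this flow add $H\cD$ to the sum of squared momenta in the hierarchy.
Here $\cD=\sum_i{\bm r}_i\cdot\nabla_i+n_w$, and $n_w$ is the number of velocity legs. By dimensional analysis, $\cD$
multiplies a term with $n$ force correlators by $n\eps$. Every contribution thus has an explicit factor
$\eps$, which explains why $Z_5=1$ at one loop.

At two loops only the double poles of the remaining
integrals matter. They come from the subtracted poles of the viscosity, diffusivity and force
insertions, all of which equal $W(k)=3h(k^{-\eps}-1)/(8\eps)$. To this accuracy the longitudinal pair cumulant
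$C_\parallel$ and the spectrum $\Xi$ satisfy
\[
[2(1+W)k^2+H\cD]\,C_\parallel=2h(1+W),\qquad [2(1+W)k^2+H\cD]\,\Xi=-c^2k^2C_\parallel ,
\]
where $\cD$ acts on $k^2C_\parallel$ and on $k^2\Xi$ as $\eps-k\partial_k$. The part of $\Xi$ linear in $H$ is
\[
\frac{c^2Hh}{4k^4}\Big[2\eps(1-2W)-\frac{3h}8k^{-\eps}\Big].
\]
Its integral over $k>1$ has the pole $9c^2Hh^2/(64\eps)$. Therefore $Z_5=1+9h^2/(256\eps)$, that is,
\begin{equation}
J_5=-\frac94 .\label{J5}
\end{equation}
The equality $Z_5=1$ thus fails beyond one loop, as was suspected in~\cite{AK14}.

\subsection{Anomalous dimensions and checks}

In the MS scheme $\gamma_i$ is $-h\partial_h$ of the simple-pole residue of $Z_i$. To the required accuracy,
\begin{equation}
\gamma_i=\gamma_i^{\text{one-loop}}(g,u,v)+\frac{J_i\,g^2}{128},\label{gam}
\end{equation}
with the functions~\eqref{oneloop} and the numbers~\eqref{J123}, \eqref{J6}, \eqref{J4} and~\eqref{J5}.

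The double poles provide a check. At $u=v=1$ the one-loop RG equations fix the leading poles to be
$Z_{1,2,3,6}=(1-3h/4\eps)^{1/2}$ and $Z_4=(1-3h/4\eps)^{1/4}$. The second-order terms are $-9h^2/(128\eps^2)$ and
$-27h^2/(512\eps^2)$, and they cancel the double poles found above.

A second check comes from one dimension.
There a velocity perturbation is the derivative of a passive scalar, so the two responses coincide.
The terms of~\eqref{contr} without $\theta$ do vanish when all vectors are collinear.

\section{Fixed points and the crossover}

We follow the labels of~\cite{AGKL16}. The Gaussian point FPI is unaffected by loop corrections and is
infrared (IR) stable for $\eps<0$, $y<0$.

To find the local point FPII, put $u=1+\delta u$ and $v=1+\delta v$ in~\eqref{gam}. The terms linear in
$\delta u$ and $\delta v$ in $\gamma_1,\gamma_2,\gamma_3,\gamma_4,\gamma_6$ are $g/96$ times
\[
-\delta u,\qquad -15\,\delta u,\qquad 3\,\delta u-30\,\delta v,\qquad -\tfrac92(\delta u+\delta v),\qquad -27\,\delta u .
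\]
In second-order terms we may use $g=8\eps/3$. The conditions $\gamma_1=\gamma_2=\gamma_3$ from~\eqref{betas} then give
$\delta u=(J_2-J_1)\eps/7$ and $15\,\delta v=2\,\delta u+(J_3-J_1)\eps$. The condition $\beta_g=0$ gives
\begin{equation}
2\gamma_1^*-\eps=\gamma_6^*-\gamma_1^*=\frac{\eps^2}{18}\Big[J_6-J_1-\frac{13}7(J_2-J_1)\Big]
=\frac{79-204\ell}{504}\,\eps^2 .\label{g1star}
\end{equation}
The coordinates of FPII in the MS scheme are $g_1^*=0$ and
\begin{equation}
g_2^*=\frac{8\eps}3+\frac{2(121-603\ell)}{189}\eps^2,\qquad
u^*=1+\frac{1+24\ell}{63}\eps,\qquad v^*=1+\frac{4(39\ell-1)}{315}\eps ,
\end{equation}
up to the next order in $\eps$. Substitution into~\eqref{gam} gives
\[
\gamma_4^*=\frac\eps4+\frac{14082\ell-3923}{20160}\eps^2,\qquad \gamma_5^*=-\frac{\eps^2}8 .
\]

The critical dimension of a quantity $F$ is $\Delta_F=d_F^k+\Delta_\omega d_F^\omega+\gamma_F^*$, where $\Delta_\omega=2-\gamma_1^*$ and
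$d_F^{k}$, $d_F^{\omega}$ are the canonical dimensions~\cite{Vasiliev}. The triple $(d_F^k,d_F^\omega,\gamma_F)$ equals $(-1,1,0)$ for the
velocity, $(-2,2,\gamma_4)$ for $\phi$, and $(-1,1,\frac12(\gamma_4+\gamma_5))$ for $c$~\cite{AK14}. With errors $O(\eps^3)$ we obtain
\begin{subequations}\label{dims}
\begin{align}
\Delta_\omega=1+\Delta_{\mv}&=2-\frac\eps2-\frac{79-204\ell}{1008}\eps^2&&\approx2-0.5\,\eps-0.0202\,\eps^2,\\
\Delta_\phi&=2-\frac{3\eps}4-\frac{2361-7414\ell}{6720}\eps^2&&\approx2-0.75\,\eps-0.0339\,\eps^2,\\
\Delta_c&=1-\frac{3\eps}8-\frac{3201-7414\ell}{13440}\eps^2&&\approx1-0.375\,\eps-0.0795\,\eps^2 .
\end{align}
\end{subequations}
The response fields have the dimensions $d-\Delta_{\mv}$ and $d-\Delta_\phi$.

Stability is decided by the matrix of derivatives of the $\beta$ functions. By~\eqref{beta1} it is block
triangular at $g_1=0$. Two of its eigenvalues are $\lambda_1=7\eps/18+O(\eps^2)$ and $\lambda_2=5\eps/6+O(\eps^2)$. The
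$(g,u)$ block has the entries
\[
\partial_g\beta_g=\eps+\frac{3J_1-J_6}{18}\eps^2,\qquad \partial_u\beta_g=\frac{16\eps^2}9,\qquad
\partial_g\beta_u=-\frac{7\,\delta u}{48},\qquad \partial_u\beta_u=\frac{7\eps}{18}.
\]
The omitted corrections to these entries affect its larger eigenvalue only at third order, so
\begin{equation}
\lambda_3=\eps+\frac{783\ell-197}{396}\eps^2+O(\eps^3)\approx\eps+0.0714\,\eps^2 .
\end{equation}
The last eigenvalue is exactly $\lambda_4=3\gamma_1^*-y$. By~\eqref{g1star}, FPII is therefore IR stable for small $\eps>0$ and $y<y_c$,
and unstable for $y>y_c$, where
\begin{equation}
y_c=\frac{3\eps}2+\frac{79-204\ln(4/3)}{336}\,\eps^2+O(\eps^3)\approx1.5\,\eps+0.0605\,\eps^2 .\label{yc}
\end{equation}
This boundary is independent of $\alpha$ to all orders.

It remains to show that the non-local point FPIII takes over on the same line. Fix $\alpha>0$ and a small
$\eps>0$. The RG functions are regular near the ray $y=3\eps/2$, because the combinations of $y$ and $\eps$ that
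occur in the UV poles are positive there. Since $\lambda_{1,2,3}\ne0$, the equations $\beta_{g_2}=\beta_u=\beta_v=0$ can be solved
near FPII for $g_2$, $u$ and $v$ as functions of $g_1$. On this solution
\[
3\gamma_1=y_c+\kappa g_1+O(g_1^2).
\]
By~\eqref{beta1}, FPIII is given by $3\gamma_1=y$, so $g_1^*\simeq(y-y_c)/\kappa$. The leading term of $\kappa$ follows from the
one-loop coordinate $g_1^*=16y(2y-3\eps)/\{9[(2+\alpha)y-3\eps]\}$ of~\cite{AGKL16}. It is $\kappa=9\alpha/32+O(\eps)$, which is positive.

Near the line, three eigenvalues at FPIII stay close to $\lambda_{1,2,3}$. The determinant of the stability matrix shows that
the fourth is $\kappa g_1^*\simeq y-y_c$. Thus FPIII enters the physical region $g_1>0$ and becomes stable
precisely at $y=y_c$. The two regions of stability have no gap or overlap at this line, and the critical
dimensions are continuous across it. For $\alpha=0$ the leading term of $\kappa$ vanishes. In that case we have established~\eqref{yc} only as
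the stability boundary of FPII.

The sign of $\gamma_4$ also matters inside the non-local region. At $u=v=1$ the one-loop functions $\gamma_1$ and $\gamma_4$
involve only the transverse part of the force, and $\gamma_4=\gamma_1/2$. At FPIII this gives, to first order,
\begin{equation}
\Delta_\phi=2-\frac y2,\qquad \Delta_c=1-\frac y4 .
\end{equation}
These replace the values $2-5y/6$ and $1-5y/12$ that follow from the constant $Z_4$ quoted in~\cite{AK14}.

\section{Conclusion}

We have obtained the local fixed point of the compressible stochastic Navier--Stokes model and its
critical dimensions~\eqref{dims} in the two-loop approximation. Three simple one-loop relations
turn out not to be exact. The frequency dimension differs from $d/2$. The difference $\Delta_\phi-2\Delta_c$ equals
$\eps^2/8$ instead of zero. The crossover follows the curve~\eqref{yc}, so the strip $3\eps/2<y<y_c$, which is non-local at one
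loop, belongs to the local regime.

These statements hold within the $\eps$ expansion. The second-order coefficients are small, and truncation at $\eps=1$ gives the
estimates $y_c\approx1.56$, $\Delta_\omega\approx1.48$, $\Delta_\phi\approx1.22$ and $\Delta_c\approx0.55$ for $d=3$. We have not
calculated the second-order terms of $\lambda_1$ and $\lambda_2$, nor those of $\Delta_\phi$ and $\Delta_c$ inside the non-local
region. They require two-loop diagrams with $u,v\ne1$ or with $g_1\neq0$.

\end{document}
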